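\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\real}{{\mathbb R}}
\newcommand{\PD}{{\mathbb D}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\sgrad}{\operatorname{sgrad}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\ang}{\operatorname{angle}}

\begin{document}

\title{Py-Calabi quasi-states on surfaces of higher genus via positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Rosenberg's theorem that Py's Calabi quasi-morphism on a surface of higher genus induces a quasi-state. A partition of unity on the real line replaces the topological part of the original proof.
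\end{abstract}

\section{Introduction}\label{sec:intro}

M. Rosenberg \cite{R} proved that the Calabi quasi-morphism of P. Py \cite{Py} determines a quasi-state, by the formula that M. Entov and L. Polterovich \cite{EP1} had used for their Floer-theoretic quasi-morphisms. The hard part of his theorem is monotonicity. He obtains it by matching the critical points of two Morse functions, using pair of pants decompositions, hyperbolic geometry and Hall's marriage theorem.

We show that no such matching is needed. Two functions $F<G$ can be cut into thin slices so that corresponding slices Poisson commute. This reduces monotonicity to positivity, which concerns a single function and can be read off from a formula of Py.

\subsection{The Group $\Ham(M,\omega)$}

Throughout, $M$ is a closed connected oriented surface of genus $g\ge2$, and $\omega$ is an area form with $\Vol(M)=\int_M\omega=2g-2$. For $F\in C^\infty(M)$, define the vector field $\sgrad F$ by $i_{\sgrad F}\,\omega=dF$, and let $\phi_F$ be the time-one map of its flow. Allowing $F$ to depend on time, one obtains the group $\Ham(M,\omega)$ of \textbf{Hamiltonian diffeomorphisms}.

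The \textbf{Poisson bracket} is $\{F,G\}=\omega(\sgrad F,\sgrad G)$, and $F$, $G$ are said to \textbf{commute} if it vanishes. In that case their flows commute, so $\phi_{F+G}=\phi_F\phi_G=\phi_G\phi_F$. For smooth $u,w:\real\to\real$ the chain rule gives
\begin{equation}\label{eq:chain}
\{u\circ F,\,w\circ G\}=(u'\circ F)\,(w'\circ G)\,\{F,G\}.
\end{equation}
In particular, any two smooth functions of $F$ commute.

\subsection{Calabi Quasi-morphism}

\begin{defn}
A real function $\nu$ on a group is a \textbf{quasi-morphism} if its \textbf{defect} $\sup_{f,h}|\nu(fh)-\nu(f)-\nu(h)|$ is finite. It is \textbf{homogeneous} if $\nu(f^n)=n\nu(f)$ for all $f$ and all $n\in\mathbb Z$.
\end{defn}

For any quasi-morphism $\nu$, the \textbf{homogenization} $f\mapsto\lim_{n\to\infty}\nu(f^n)/n$ is a homogeneous quasi-morphism, and it differs from $\nu$ by at most the defect of $\nu$.

In response to a question from \cite{EP}, Py \cite[Th\'eor\`eme 1]{Py} constructed a homogeneous quasi-morphism
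\[ \mu:\Ham(M,\omega)\to\real \]
that agrees with the Calabi homomorphism on diffeomorphisms generated inside a disc or an annulus. Its definition is recalled in Section \ref{sec:cont}. Our signs are those of \cite{Py}. With the opposite convention for $\sgrad$, used in \cite{R}, the map $\phi_F$ is inverted and $\mu$ changes sign, so the number $\mu(\phi_F)$ is the same.

\subsection{Quasi-state}

Equip $C(M)$ with the uniform norm $\|\cdot\|$. For $F\in C(M)$, let $\mathcal A_F$ be the closure of $\{p\circ F : p\in\real[t]\}$.

\begin{defn}[\cite{A,EP1}]
A \textbf{quasi-state} is a functional $\zeta:C(M)\to\real$ with the following three properties.\\
\textbf{Quasi-linearity.} The restriction of $\zeta$ to each $\mathcal A_F$ is linear.\\
\textbf{Monotonicity.} If $F\le G$, then $\zeta(F)\le\zeta(G)$.\\
\textbf{Normalization.} $\zeta(1)=1$.
\end{defn}

\medskip\noindent
\textbf{Main Result.} Associate with Py's quasi-morphism the functional
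\begin{equation}\label{eq:xi}
\xi(F):=\frac{1}{\Vol(M)}\left(\int_M F\omega-\mu(\phi_F)\right),\qquad F\in C^\infty(M).
\end{equation}

\begin{thm}[Rosenberg \cite{R}]\label{thm:main}
There is a unique quasi-state on $C(M)$ that coincides with $\xi$ on $C^\infty(M)$.
\end{thm}

Our proof takes from \cite{Py} the same two inputs as the original one: the construction of $\mu$, and its value on the flow of a generic Morse function. No result of \cite{R} is assumed. The slicing argument, together with the positivity statement that feeds it, replaces Sections 3--7 of \cite{R}. The continuity argument is a shortened form of the one in \cite[Section 8]{R}, and the final extension to $C(M)$ is the standard one, as in \cite[Section 2]{R}.

Another route to the theorem is available from the work of F. Zapolsky \cite{Z1}. He builds topological measures on $M$ by eliminating discs and annuli from subsurfaces, and shows that the one given by the Euler characteristic represents this quasi-state. Aarnes' representation theorem and the continuity of $\xi$ then lead to Theorem \ref{thm:main}; this scheme is carried out for the torus in \cite{Z2}. We need neither topological measures nor the topology of subsurfaces.

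The idea of slicing is classical. J. F. Aarnes \cite{A} showed that a positive quasi-linear functional on the continuous functions of a compact space is monotone. A proof by piecewise linear slices is given by S. V. Butler \cite[Section 3]{Bu}, following A. Rustad. That result does not apply to $\xi$, because it presupposes a functional defined on all continuous functions, and monotonicity is just what is needed to extend $\xi$ to them. Our observation is that the argument can be run before extending, with smooth slices and Poisson commutativity.

\medskip\noindent
\textbf{Organization of the work.} Section \ref{sec:steps} states the monotonicity and continuity theorems and deduces Theorem \ref{thm:main}. Section \ref{sec:pos} derives positivity from continuity, and Section \ref{sec:mon} derives monotonicity from positivity. Continuity is proved in Section \ref{sec:cont}, which does not depend on Sections \ref{sec:steps}--\ref{sec:mon}.

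\section{Main Steps}\label{sec:steps}

We shall establish two properties of $\xi$. The second serves only to prove the first.

\begin{thm}\label{thm:mon}
If $F,G\in C^\infty(M)$ and $F\le G$, then $\xi(F)\le\xi(G)$.
\end{thm}

\begin{thm}\label{thm:cont}
If $F_k,F\in C^\infty(M)$ and $F_k\to F$ in the $C^2$-norm, then $\xi(F_k)\to\xi(F)$.
\end{thm}

We also use the following standard consequence of homogeneity.

\begin{lem}\label{lem:add}
If $F,G\in C^\infty(M)$ commute, then $\xi(F\pm G)=\xi(F)\pm\xi(G)$. Moreover, $\xi(F+c)=\xi(F)+c$ for every constant $c$, and $\xi(1)=1$.
\end{lem}

\begin{proof}
If $f,h\in\Ham(M,\omega)$ commute, then
\[ n\,|\mu(fh)-\mu(f)-\mu(h)|=|\mu(f^nh^n)-\mu(f^n)-\mu(h^n)| \]
is bounded independently of $n\in\mathbb N$, so $\mu(fh)=\mu(f)+\mu(h)$. Taking $f=\phi_F$ and $h=\phi_G^{\pm1}$ gives the first claim. The others follow from \eqref{eq:xi}, since $\phi_{F+c}=\phi_F$ and $\mu(\mathrm{id})=0$.
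\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:mon}]
For smooth $F$ and $G$ we have $F\le G+\|F-G\|$, and likewise with $F$ and $G$ exchanged. Theorem \ref{thm:mon} and Lemma \ref{lem:add} therefore give
\[ |\xi(F)-\xi(G)|\le\|F-G\|. \]
Hence $\xi$ has a unique continuous extension $\widehat\xi$ to $C(M)$, and $\widehat\xi(1)=1$. The same estimate holds for every quasi-state, so uniqueness is settled.

If $F\le G$ are continuous, choose smooth functions $F_k\le F$ and $G_k\ge G$ converging uniformly to $F$ and $G$. Then $\xi(F_k)\le\xi(G_k)$, and in the limit $\widehat\xi(F)\le\widehat\xi(G)$.

Finally, let $F\in C(M)$, let $p,q$ be polynomials, and choose smooth $F_k\to F$ uniformly. By \eqref{eq:chain} and Lemma \ref{lem:add},
\[ \xi(p\circ F_k+q\circ F_k)=\xi(p\circ F_k)+\xi(q\circ F_k). \]
Letting $k\to\infty$, we see that $\widehat\xi$ is additive on a dense subspace of $\mathcal A_F$, hence on $\mathcal A_F$. A continuous additive function on a real normed space is linear.
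\end{proof}

\section{Positivity}\label{sec:pos}

Call a Morse function $F$ \textbf{generic} if its critical values are distinct. Such functions are $C^2$-dense in $C^\infty(M)$. Collapsing each connected component of each level set of $F$ to a point produces the Reeb graph of $F$. Remove its free edges repeatedly until none is left, and let $\mathcal V_F$ be the set of critical points that correspond to the trivalent vertices of the resulting graph.

\begin{thm}[Py {\cite[Th\'eor\`eme 2]{Py}}]\label{thm:py}
For a generic Morse function $F$,
\[ \mu(\phi_F)=\int_M F\omega-\sum_{x\in\mathcal V_F}F(x). \]
\end{thm}

All we use is that the last term is a sum of values of $F$. The position and the number of the points of $\mathcal V_F$ play no role.

\begin{prop}\label{prop:pos}
If $F\in C^\infty(M)$ and $F\ge0$, then $\xi(F)\ge0$.
\end{prop}

\begin{proof}
Choose a generic Morse function $F_k$ at $C^2$-distance less than $1/k$ from $F+1/k$. Then $F_k>0$, so by \eqref{eq:xi} and Theorem \ref{thm:py},
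\[ \xi(F_k)=\frac1{\Vol(M)}\sum_{x\in\mathcal V_{F_k}}F_k(x)\ge0. \]
Since $F_k\to F$ in the $C^2$-norm, Theorem \ref{thm:cont} gives $\xi(F)\ge0$.
\end{proof}

\section{Monotonicity}\label{sec:mon}

\begin{proof}[Proof of Theorem \ref{thm:mon}]
Since $\xi(G+\epsilon)=\xi(G)+\epsilon$, it suffices to treat the case $G\ge F+\epsilon$, where $\epsilon>0$. Let $[a,b]$ contain all values of $F$ and $G$. Choose smooth functions $\rho_1,\dots,\rho_N\ge0$ on $\real$, each supported in an interval of length less than $\epsilon$, whose sum equals $1$ on $[a,b]$. Define the \textbf{slices}
\[ F_i:=u_i\circ F,\qquad G_i:=u_i\circ G,\qquad\text{where}\quad u_i(s):=\int_a^s\rho_i(t)\,dt. \]
We have $F=a+\sum_iF_i$ and $G=a+\sum_iG_i$. Smooth functions of $F$ commute with one another, and so do smooth functions of $G$. Lemma \ref{lem:add} thus yields
\[ \xi(F)=a+\sum_{i=1}^N\xi(F_i),\qquad \xi(G)=a+\sum_{i=1}^N\xi(G_i). \]

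At every $x\in M$ the numbers $F(x)$ and $G(x)$ are at least $\epsilon$ apart, so they cannot both lie in the support of $\rho_i$. By \eqref{eq:chain},
\[ \{F_i,G_i\}=(\rho_i\circ F)\,(\rho_i\circ G)\,\{F,G\}=0. \]
Also $G_i-F_i\ge0$, because $u_i$ is non-decreasing. By Lemma \ref{lem:add} and Proposition \ref{prop:pos},
\[ \xi(G)-\xi(F)=\sum_{i=1}^N\bigl(\xi(G_i)-\xi(F_i)\bigr)=\sum_{i=1}^N\xi(G_i-F_i)\ge0. \qedhere \]
\end{proof}

\begin{rem}
This proof and the deduction in Section \ref{sec:steps} do not use that $M$ is a surface. On any closed symplectic manifold, they show that the functional associated with a homogeneous quasi-morphism on $\Ham$ by the analogue of \eqref{eq:xi} extends to a quasi-state if and only if it is non-negative on non-negative smooth functions.
\end{rem}

\section{Continuity}\label{sec:cont}

\textbf{Construction of the quasi-morphism.} We recall the definition of $\mu$ from \cite[Sections 2.1--2.2]{Py}, writing it out for time-independent Hamiltonians.

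Fix a metric of constant curvature on $M$ with area form $\omega$. Let $\pi:P\to M$ be the unit tangent bundle, and let $X$ generate the action of $\real/\mathbb Z$ on $P$ by rotations. Fix a $1$-form $\alpha$ on $P$ with $\alpha(X)=1$ and $d\alpha=\pi^*\omega$. For $F\in C^\infty(M)$, let $W_F$ be the vector field on $P$ determined by
\[ \pi_*W_F=\sgrad F,\qquad \alpha(W_F)=\frac1{\Vol(M)}\int_MF\omega-F\circ\pi. \]
Its flow lifts to a flow $\Theta_F^t$ on the unit tangent bundle $S^1\PD$ of the universal cover $\PD$ of $M$. Identify the circle at infinity with $\real/\mathbb Z$, and let $p_\infty:S^1\PD\to\real/\mathbb Z$ assign to a vector the endpoint of its geodesic ray. For $v\in S^1\PD$, let $\Rot(F,v)$ be the increment of a lift to $\real$ of the path
\[ \gamma_{F,v}(t):=p_\infty(\Theta_F^t(v)),\qquad 0\le t\le1. \]
For $x\in\PD$, put
\[ \ang(F,x):=-\inf\bigl\{\lfloor\Rot(F,v)\rfloor : v\in S^1_x\PD\bigr\}. \]
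Py shows that $\ang(F,\cdot)$ descends to a bounded measurable function on $M$, and that
\[ \mu_1(\phi_F):=\int_M\ang(F,\cdot)\,\omega, \]
defined in the same way for time-dependent $F$, is a quasi-morphism on $\Ham(M,\omega)$. By definition, $\mu$ is the homogenization of $\mu_1$. In particular $|\mu-\mu_1|\le C$, where $C$ is the defect of $\mu_1$.

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Let $K\subset S^1\PD$ be the set of unit vectors based in a compact subset of $\PD$ that projects onto $M$. As $F_k\to F$ in $C^2$, we have $W_{F_k}\to W_F$ in $C^1$. By continuous dependence of flows on vector fields, $\gamma_{F_k,v}(t)\to\gamma_{F,v}(t)$ uniformly in $(v,t)\in K\times[0,1]$. So for large $k$,
\[ |\Rot(F_k,v)-\Rot(F,v)|<1\qquad\text{for all }v\in K. \]
The integer parts then differ by at most $1$, and so do their infima over each fiber in $K$. Thus $|\ang(F_k,\cdot)-\ang(F,\cdot)|\le1$ on $M$. Integrating and using $|\mu-\mu_1|\le C$, we obtain
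\[ \limsup_{k\to\infty}|\mu(\phi_{F_k})-\mu(\phi_F)|\le \Vol(M)+2C. \]
The bound does not depend on the convergent sequence, so it applies to $nF_k\to nF$ for each $n\in\mathbb N$. Since $\phi_{nH}=\phi_H^n$ for every $H\in C^\infty(M)$ and $\mu$ is homogeneous, the left-hand side above is at most $(\Vol(M)+2C)/n$ for every $n$. Hence $\mu(\phi_{F_k})\to\mu(\phi_F)$, and \eqref{eq:xi} gives $\xi(F_k)\to\xi(F)$.
\end{proof}

\end{document}
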